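\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\hH}{\widehat{\mathfrak H}}
\newcommand{\tH}{\widetilde{\mathfrak H}}
\newcommand{\tA}{\widetilde A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\iu}{\mathrm i}
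\DeclareMathOperator{\BEP}{BEP}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Holomorphic boundary conditions in Krein spaces]{Holomorphic boundary conditions in Krein spaces:\\ Global linearization and spectral equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a closed symmetric linear relation with arbitrary defect numbers in a Krein space, and let $\Omega$ be any nonempty open subset of the Riemann sphere which is symmetric about the real axis. We prove that every holomorphic family $T(z)$, $z\in\Omega$, of extensions of $S$ with $T(z)^*=T(z^*)$ is, on all of $\Omega$, the Shtraus family of a minimal self-adjoint extension $\widetilde A$ satisfying a transversality condition. The exit space has the least possible positive and negative indices. If $\Omega$ is the whole sphere, the correspondence is a bijection up to isomorphism of exit spaces. For equal nonzero defect numbers it is a bijection for no other $\Omega$. Without any further hypothesis, $\widetilde A$ and the boundary eigenvalue problem defined by $T(z)$ have in $\Omega$ the same regular points and the same point, continuous and residual spectra, and their Jordan chains correspond bijectively. This extends the Linearization Theorem of \'Curgus and Dijksma, which concerns finite defect numbers and matrix polynomials, and removes the hypothesis on the point spectrum from their Spectral Equivalence Theorem.
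\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix a Krein space $\fH$, a closed symmetric linear relation $S$ in $\fH$, and a nonempty open set $\Omega\subseteq\Cb$ which is invariant under complex conjugation. The defect numbers of $S$ may be infinite or unequal, and $\Omega$ need not be connected. In Section~\ref{s:T} we introduce the class $\mathbb T_S(\Omega)$ of holomorphic families of closed relations $T(z)$ with
\[
S\subseteq T(z),\qquad T(z)^*=T(z^*),\qquad z\in\Omega .
\]
Such a family is an eigenvalue-dependent boundary condition. It defines the boundary eigenvalue problem $\BEP(T)$: given $h\in\fH$, find $\{f,g\}\in T(\lambda)$ with $g-\lambda f=h$.

Our first aim is to construct a \emph{linearization} of $\BEP(T)$, that is, a self-adjoint extension $\tA$ of $S$ in a Krein space $\tH=\fH\oplus\hH$ whose Shtraus extensions $T_{\tA}(z)$, defined in \eqref{eq:shtraus}, satisfy
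\begin{equation}\label{eq:lin}
T_{\tA}(z)=T(z)\quad\text{for all}\quad z\in\Omega .
\end{equation}
We find it in the class $\mathbb A_S(\Omega)$ of extensions which are \emph{transversal} at every $\lambda\in\Omega$. For finite $\lambda$ this means that $\ran(\tA-\lambda)+\fH=\tH$. Theorem~\ref{t:lin} shows that a minimal linearization in this class always exists and computes the indices of its exit space $\hH$. It also shows that \eqref{eq:lin} is a bijective correspondence if $\Omega=\Cb$ and, when $S$ has equal nonzero defect numbers, only then.

Our second aim is to compare the spectral data of $\BEP(T)$ and $\tA$. By Theorem~\ref{t:spec} they agree at every point of $\Omega$, for every linearization in $\mathbb A_S(\Omega)$.

The starting point is the paper \cite{CD} by \'Curgus and Dijksma. There $S$ has finite and equal defect numbers, $\Omega=\Cb$, and the boundary condition is given by a matrix polynomial. In \cite[Theorem~5.2]{CD} these conditions are put in bijection with the equivalence classes of those extensions $\tA$ for which $\hH$ is finite dimensional and $\tA\cap\hH^2$ is an operator without eigenvalues. In that setting our classes are the same as theirs; see Remark~\ref{r:CD}. In \cite[Theorem~6.5]{CD} the eigenvalues and Jordan chains are matched in general, but the rest of the spectral equivalence is obtained under the hypothesis $\sigma_{\rm p}(\tA)=\sigma_{\rm p}(\tA)^*$. Corollary~\ref{c:CD} removes this hypothesis. Remark~\ref{r:res} exhibits a relation $S$ for which it fails for every polynomial boundary condition.

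For a Hilbert space $\fH$ and finite defect numbers, linearizations in Pontryagin and Hilbert spaces are described in \cite{DLS84} and \cite{CDR}, and Jordan chains for Hamiltonian systems are compared in \cite{DLS93}. The Hilbert space theory for arbitrary defect numbers is in \cite{DHMS}. Exit spaces which are Krein spaces appear in \cite{DLS87a}. Behrndt \cite{Be} linearizes elliptic problems, where the defect numbers are infinite, assuming that the operator function in the boundary condition is represented by the resolvent of a self-adjoint relation in a Krein space. For general holomorphic functions such representations are due to Azizov \cite{Az}, Dijksma, Langer and de~Snoo \cite{DLS87b} and Jonas \cite{Jo}. They hold on a prescribed open set whose closure lies in the domain of holomorphy; see the summary in \cite[Remark~3.3]{Be}. Models for scalar functions of bounded type are constructed in \cite{Em}. In Theorem~\ref{t:lin} the domain is not shrunk, no growth or sign condition is imposed, and no resolvent set is assumed to be nonempty. Linearization on arbitrary open sets without self-adjointness goes back to \cite{dB} and \cite{Mi}.

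Several ingredients are borrowed. Transversality is a form of the Hautus test for controllability \cite{Ha}, and viewing a transfer function as a holomorphic family of subspaces is familiar from \cite{MH}. Alpay \cite{Al} obtained a Krein space from a holomorphic Hermitian kernel by means of the Hardy space of a smaller disc; see also \cite[Theorem~10.1]{Gh}. We follow this idea with a weighted Bergman space over all of $\Omega$. Operators are carried over to the Krein space by the lemma of Krein, Reid, Lax and Dieudonn\'e in the indefinite form of \cite{DLS87a}. We apply it to projections onto the graph of the extension, because resolvents need not exist. Spectral equivalence is derived from an equivalence after extension in the sense of Gohberg, Kaashoek and Lay \cite{GKL}.

The paper is arranged as follows. Section~\ref{s:T} treats the class $\mathbb T_S(\Omega)$ and the kernel of a family. Section~\ref{s:BEP} defines the spectrum and the Jordan chains of $\BEP(T)$. Section~\ref{s:A} treats the class $\mathbb A_S(\Omega)$. The two main theorems are in Sections~\ref{s:lin} and~\ref{s:spec}. Appendix~\ref{a:known} contains three known results, and Appendix~\ref{a:non} contains the construction of inequivalent linearizations.

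\subsection{Notation}
We write $\Cb=\CC\cup\{\infty\}$, $1/0=\infty$, $1/\infty=0$, and $z^*$ for the complex conjugate of $z$, with $\infty^*=\infty$. Every Krein space $(\mathfrak K,[\,\cdot\,,\cdot\,])$ carries the Hilbert inner product $(\,\cdot\,,\cdot\,)$ of a fixed fundamental symmetry. Its positive and negative indices are $\ind_\pm\mathfrak K\in\{0,1,\dots,\infty\}$. An \emph{isomorphism} of Krein spaces is a bounded linear bijection preserving $[\,\cdot\,,\cdot\,]$. The Hilbert space adjoint of a bounded operator $X$ is $X^\times$, and $|X|=(X^\times X)^{1/2}$. One-sided inverses are always bounded. Holomorphy of operator functions refers to the operator norm; it is equivalent to weak holomorphy.

A relation in $\mathfrak K$ is a linear subspace of $\mathfrak K^2$. The sign $+$ between relations always denotes the sum of subspaces. On $\mathfrak K^2$ we use the skew-Hermitian form
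\[
\bigl\langle\{f,g\},\{h,k\}\bigr\rangle=[g,h]-[f,k].
\]
The adjoint $R^*$ of a relation $R$ is its orthogonal companion with respect to this form. Thus $(R_1+R_2)^*=R_1^*\cap R_2^*$. For closed relations $R_1,R_2$ we have, by \cite[Theorem~IV.4.8]{Ka},
\begin{equation}\label{eq:kato}
R_1+R_2\ \text{is closed}\quad\Longrightarrow\quad (R_1\cap R_2)^*=R_1^*+R_2^* .
\end{equation}
On the square of any space we define
\[
D_z\{f,g\}=g-zf\quad\text{for } z\in\CC,\qquad D_\infty\{f,g\}=f .
\]

\section{The class \texorpdfstring{$\mathbb T_S(\Omega)$}{T} of holomorphic families}\label{s:T}

\subsection{Definition and examples}

A family $M(z)$, $z\in\Omega$, of closed subspaces of a Hilbert space is \emph{holomorphic} if it has a frame near each point of $\Omega$. A \emph{frame} is a holomorphic function $\cF(z)$ whose values are bounded injective operators, defined on a fixed Hilbert space, with $\ran\cF(z)=M(z)$. A \emph{section} is a holomorphic vector function $u(z)\in M(z)$ on an open subset of $\Omega$.

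\begin{lemma}\label{l:frame}
The following statements hold.
\begin{enumerate}
\item[(i)] A frame $\cF(z)$ of $M(z)$ has locally a holomorphic left inverse. Hence every section, and every holomorphic operator function with ranges in $M(z)$, is locally the product of $\cF(z)$ and a holomorphic function.
\item[(ii)] Let $\cP(z)$ be a holomorphic function whose values are operators between Hilbert spaces, and let $R$ be a right inverse of $\cP(\lambda)$. On the neighborhood of $\lambda$ where $\cP(z)R$ is invertible, $\cR(z)=R(\cP(z)R)^{-1}$ is a right inverse of $\cP(z)$, and the restriction of $I-\cR(z)\cP(z)$ to $\nul\cP(\lambda)$ is a frame of $\nul\cP(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $X\cF(\lambda)=I$, take $(X\cF(z))^{-1}X$.

(ii) The operator $I-\cR(z)\cP(z)$ is the projection onto $\nul\cP(z)$ along $\ran R$, and $\nul\cP(\lambda)$ is also a complement of $\ran R$.
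\end{proof}

\begin{definition}
The class $\mathbb T_S(\Omega)$ consists of all holomorphic families $T(z)$, $z\in\Omega$, of closed subspaces of $\fH^2$ such that $S\subseteq T(z)$ and $T(z)^*=T(z^*)$ for all $z\in\Omega$.
\end{definition}

It follows that $T(z)\subseteq S^*$. If $T\in\mathbb T_S(\Omega)$, then $T^\iota(z):=T(1/z)^{-1}$ defines a family in $\mathbb T_{S^{-1}}(1/\Omega)$.

\begin{remark}\label{r:ex}
Lemma~\ref{l:frame}(ii) gives the following examples.

(a) Let $S$ have finite equal defect numbers $d\geq1$ and a boundary mapping $\mathsf b:S^*\to\CC^{2d}$ with Gram matrix $\mathsf Q$. Let $\cP(z)$ belong to the class $\mathbb P_{\mathsf Q}$ of \cite[Definition~2.1]{CD}. Thus $\cP(z)$ is a $d\times2d$ matrix polynomial with row degrees $\mu_1\geq\dots\geq\mu_d$, it has rank $d$ on $\CC$, it satisfies $\cP(z)\mathsf Q^{-1}\cP(z^*)^*=0$, and $\diag(z^{-\mu_j})\cP(z)$ has a limit $\mathsf P_\infty$ of rank $d$ at $\infty$. Put $T_{\cP}(z)=\nul\cP(z)\mathsf b$ and $T_{\cP}(\infty)=\nul\mathsf P_\infty\mathsf b$. This family is holomorphic on $\Cb$, and it belongs to $\mathbb T_S(\Cb)$ by \cite[Corollary~3.5]{CD}.

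(b) Let $\{\fG,\Gamma_0,\Gamma_1\}$ be an ordinary boundary triple for $S^*$, and let $\tau(z)=\tau(z^*)^\times$ be any holomorphic function on $\Omega$ whose values are bounded operators on $\fG$. Then $\nul(\Gamma_1-\tau(z)\Gamma_0)$ belongs to $\mathbb T_S(\Omega)$. If $\fG=\CC$, then $\tau$ may have poles, near which one uses $\tau(z)^{-1}\Gamma_1-\Gamma_0$.
\end{remark}

\subsection{The kernel of a family}

For $T\in\mathbb T_S(\Omega)$ and finite $z,w\in\Omega$ with $z\neq w^*$ set
\begin{equation}\label{eq:K}
K(z,w)(u,v)=\frac{\langle u,v\rangle}{w^*-z},\qquad u\in T(z),\quad v\in T(w).
\end{equation}

\begin{lemma}\label{l:K}
There is a unique way to define bounded sesquilinear forms $K(z,w)$ on $T(z)\times T(w)$ for the remaining $z,w\in\Omega$ so that, for any two frames $\cF_1,\cF_2$ of $T$, the form $K(z,w)(\cF_1(z)\,\cdot\,,\cF_2(w)\,\cdot\,)$ is holomorphic in $(z,w^*)$. We have $K(z,w)(u,v)=K(w,z)(v,u)^*$, the norm $\|K(z,w)\|$ is locally bounded on $\Omega\times\Omega$, and $K(z,w)=0$ if $z=\infty$ or $w=\infty$.
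\end{lemma}

\begin{proof}
Let $\cF_1$ and $\cF_2$ be frames near $z_0$ and $w_0$. The form $\Phi=\langle\cF_1(z)\,\cdot\,,\cF_2(w)\,\cdot\,\rangle$ is holomorphic in $(z,w^*)$. It vanishes for $z=w^*$ because $T(w)^*=T(w^*)$.

If $z_0\neq w_0^*$, then $1/(w^*-z)$ is holomorphic near $(z_0,w_0^*)$ and vanishes where $z$ or $w$ is infinite. If $z_0=w_0^*\in\CC$, the power series of $\Phi$ is divisible by $w^*-z$. If $z_0=w_0=\infty$, put $s=1/z$ and $t=1/w^*$. Then $\Phi$ is divisible by $s-t$, and $1/(w^*-z)=st/(s-t)$.

In every case $\Phi/(w^*-z)$ extends holomorphically. Independence of the frames, uniqueness and the Hermitian symmetry follow by continuity. Local boundedness follows from Lemma~\ref{l:frame}(i).
\end{proof}

We denote by $\kappa_+(T)$ and $\kappa_-(T)$ the suprema of the numbers of positive and of negative eigenvalues of the Hermitian matrices
\begin{equation}\label{eq:gram}
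\bigl[K(z_i,z_j)(u_i,u_j)\bigr]_{i,j=1}^n,\qquad n\geq1,\quad z_i\in\Omega,\quad u_i\in T(z_i).
\end{equation}

\section{The boundary eigenvalue problem \texorpdfstring{$\BEP(T)$}{BEP(T)}}\label{s:BEP}

\subsection{Regular and spectral points}

Let $R$ be a closed relation in a Krein space $\mathfrak K$ and let $\lambda\in\Cb$. The spectral nature of $\lambda$ is read off from the bounded operator $D_\lambda|_R:R\to\mathfrak K$. If this operator is not injective, then $\lambda\in\sigma_{\rm p}(R)$. If it is injective, then $\lambda$ belongs to $\rho(R)$, $\sigma_{\rm c}(R)$ or $\sigma_{\rm r}(R)$ according as its range is $\mathfrak K$, is a proper dense subspace, or is not dense. This is the usual partition of $\Cb$, used also in \cite[Subsection~3.1]{CD}.

\medskip
\noindent\textbf{Boundary Eigenvalue Problem} $\BEP(T)$\textbf{.} \emph{Given $T\in\mathbb T_S(\Omega)$, $\lambda\in\Omega$ and $h\in\fH$, find all $u\in T(\lambda)$ with $D_\lambda u=h$.}
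\medskip

We put $\rho(\BEP)=\{\lambda\in\Omega:\lambda\in\rho(T(\lambda))\}$, and define $\sigma_{\rm p}(\BEP)$, $\sigma_{\rm c}(\BEP)$ and $\sigma_{\rm r}(\BEP)$ in the same way.

\subsection{Jordan chains}

\begin{definition}\label{d:J}
Let $\lambda\in\Omega\cap\CC$. Vectors $f_0,\dots,f_n\in\fH$ with $f_0\neq0$ form a \emph{Jordan chain} of $\BEP(T)$ at $\lambda$ if, with $f_{-1}=0$, the pairs
\[
u_k=\{f_k,\lambda f_k+f_{k-1}\},\qquad k\in\{0,\dots,n\},
\]
are the first $n+1$ Taylor coefficients at $\lambda$ of a section of $T$. The Jordan chains at $\infty$ are those of $\BEP(T^\iota)$ at $0$.
\end{definition}

Thus the chains of length $n+1$ at $\lambda\in\CC$ can be identified with the Taylor polynomials of order $n$ of the sections $u(z)$ that satisfy
\begin{equation}\label{eq:root}
u(\lambda)\neq0,\qquad D_zu(z)=O\bigl((z-\lambda)^{n+1}\bigr).
\end{equation}
For a constant family these are the usual Jordan chains of a relation.

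\begin{lemma}\label{l:J}
Assume that $T(z)=\nul\cP(z)$ near $\lambda\in\CC$, where $\cP(z):S^*\to\fG$ is holomorphic and surjective. Then $f_0\neq0,f_1,\dots,f_n$ is a Jordan chain at $\lambda$ if and only if
\[
u_k\in S^*\quad\text{and}\quad\sum_{j=0}^k\frac1{j!}\cP^{(j)}(\lambda)u_{k-j}=0,\qquad k\in\{0,\dots,n\}.
\]
\end{lemma}

\begin{proof}
Necessity follows by expanding $\cP(z)u(z)=0$. Conversely, the conditions say that $p(z)=\sum_k(z-\lambda)^ku_k$ satisfies $\cP(z)p(z)=O((z-\lambda)^{n+1})$. With $\cR(z)$ from Lemma~\ref{l:frame}(ii), the function $p(z)-\cR(z)\cP(z)p(z)$ is the required section.
\end{proof}

Hence for the families in Remark~\ref{r:ex}(a) our Jordan chains are those of \cite[Subsection~3.2]{CD}. At $\infty$ one applies the lemma to $T^\iota$, which is described by the row-reversal $\diag(z^{\mu_j})\cP(1/z)$.

\section{Shtraus families and the class \texorpdfstring{$\mathbb A_S(\Omega)$}{A} of transversal extensions}\label{s:A}

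\subsection{Transversality}

Let $\tA$ be a self-adjoint extension of $S$ in an orthogonal sum $\tH=\fH\oplus\hH$ of Krein spaces, and let $\widetilde P_{\fH}$ be the orthogonal projection onto $\fH$. We identify $\tH^2$ with $\fH^2\oplus\hH^2$ and write its elements as $u\oplus\widehat u$. For $z\in\Cb$ let $L_z$ be the null space of $D_z$ in $\hH^2$. Its adjoint in $\hH$ is $L_{z^*}$. The \emph{Shtraus extensions} associated with $\tA$ are
\begin{equation}\label{eq:shtraus}
T_{\tA}(z)=\bigl\{u\in\fH^2:\ u\oplus\widehat u\in\tA\ \text{for some}\ \widehat u\in L_z\bigr\},\qquad z\in\Cb .
\end{equation}
This is \cite[Definition~4.1]{CD} in our notation. Define bounded operators
\[
\Delta(z):\tA\to\hH,\qquad \Delta(z)(u\oplus\widehat u)=D_z\widehat u,\qquad z\in\Cb .
\]
Then $\Delta(z)=\Delta(0)-z\Delta(\infty)$ for $z\in\CC$, and $T_{\tA}(z)$ consists of the $\fH^2$-components of the elements of $\nul\Delta(z)$.

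\begin{definition}
The extension $\tA$ is \emph{transversal} at $\lambda\in\Cb$ if $\Delta(\lambda)$ is surjective, that is, if
\begin{equation}\label{eq:trans}
\tA+(\fH^2\oplus L_\lambda)=\tH^2 .
\end{equation}
The class $\mathbb A_S(\Omega)$ consists of the self-adjoint extensions of $S$ which are transversal at every point of $\Omega$. Two extensions are \emph{equivalent}, written $\tA_1\sim\tA_2$, if $(I\oplus\Psi)\tA_1=\tA_2(I\oplus\Psi)$ for an isomorphism $\Psi:\hH_1\to\hH_2$.
\end{definition}

Equivalent extensions have the same Shtraus family. Since $L_z^{-1}=L_{1/z}$,
\begin{equation}\label{eq:inv}
\tA\in\mathbb A_S(\Omega)\quad\Longrightarrow\quad \tA^{-1}\in\mathbb A_{S^{-1}}(1/\Omega)\ \text{ and }\ T_{\tA^{-1}}=(T_{\tA})^\iota .
\end{equation}

\begin{remark}\label{r:fin}
If $\dim\hH<\infty$, the left-hand side of \eqref{eq:trans} is closed, and its adjoint is $\tA\cap(\{0\}\oplus L_{\lambda^*})$. So $\tA$ is transversal at $\lambda$ if and only if $\lambda^*$ is not an eigenvalue of $\tA\cap\hH^2$. In particular, the class $\mathbb A_{S,\mathsf b}$ of \cite[Definition~4.2]{CD} consists exactly of the members of $\mathbb A_S(\Cb)$ with finite-dimensional exit space.
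\end{remark}

\begin{proposition}\label{p:direct}
Let $\tA\in\mathbb A_S(\Omega)$ and $T=T_{\tA}|_\Omega$. The following statements hold.
\begin{enumerate}
\item[(i)] For $z\in\Omega$ the relation $T(z)$ is closed, and the map $u\oplus\widehat u\mapsto u$ from $\nul\Delta(z)$ to $T(z)$ has a bounded inverse $e(z)$.
\item[(ii)] $T\in\mathbb T_S(\Omega)$, and $e(z)\cF(z)$ is holomorphic for every frame $\cF$ of $T$.
\item[(iii)] The operators $\gamma(z)=\Delta(\infty)e(z):T(z)\to\hH$ vanish on $S$ and satisfy
\begin{alignat}{2}
e(z)u&=u\oplus\{\gamma(z)u,z\gamma(z)u\},&\qquad& z\in\Omega\cap\CC,\label{eq:e}\\
[\gamma(z)u,\gamma(w)v]&=K(z,w)(u,v),&& z,w\in\Omega.\label{eq:gK}
\end{alignat}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Transversality at $z^*$ and \eqref{eq:kato} give
\begin{equation}\label{eq:dual}
\tA\cap(\{0\}\oplus L_z)=\{0\},\qquad \tA+(\{0\}\oplus L_z)=\bigl(\nul\Delta(z^*)\bigr)^* .
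\end{equation}
An element $u\oplus0$ belongs to the left-hand side of the second equality if and only if $u\in T(z)$. It belongs to the right-hand side if and only if $u\in T(z^*)^*$. Hence $T(z)=T(z^*)^*$, and $T(z)$ is closed. By the first equality in \eqref{eq:dual} the map in (i) is a bounded bijection, so its inverse is bounded.

(ii) The family $\nul\Delta(z)$ is holomorphic by Lemma~\ref{l:frame}(ii), applied near $\infty$ to $\Delta(\infty)-z^{-1}\Delta(0)$. If $\widetilde\cF(z)$ is a frame of it, then by (i) its $\fH^2$-component $\cF(z)$ is a frame of $T$, and $e(z)\cF(z)=\widetilde\cF(z)$. Lemma~\ref{l:frame}(i) covers all other frames. Clearly $S\subseteq T(z)$.

(iii) We have $e(z)u=u\oplus0$ for $u\in S$, and \eqref{eq:e} holds by definition. For finite $z,w$ the symmetry of $\tA$ gives
\begin{equation}\label{eq:neutral}
0=\langle e(z)u,e(w)v\rangle=\langle u,v\rangle+(z-w^*)[\gamma(z)u,\gamma(w)v].
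\end{equation}
This is \eqref{eq:gK} for finite $z\neq w^*$. The other cases follow by continuity.
\end{proof}

\subsection{Minimal extensions and the equivalence relation}

We call $\tA\in\mathbb A_S(\Omega)$ \emph{minimal}, and write $\tA\in\mathbb A_S^{\min}(\Omega)$, if the spaces $\ran\gamma(z)$, $z\in\Omega$, span a dense subspace of $\hH$. By continuity finitely many points $z$ may be omitted here. In particular, the inversion \eqref{eq:inv} preserves minimality.

\begin{lemma}\label{l:min}
Let $\tA,\tA_1,\tA_2\in\mathbb A_S^{\min}(\Omega)$.
\begin{enumerate}
\item[(i)] $\tA$ is the closed span of the spaces $\ran e(z)$, $z\in\Omega$.
\item[(ii)] Assume $T_{\tA_1}=T_{\tA_2}$ on $\Omega$. Then $\tA_1\sim\tA_2$ if and only if there is an isomorphism $\Psi:\hH_1\to\hH_2$ with $\Psi\gamma_1(z)=\gamma_2(z)$ for all $z\in\Omega$.
\item[(iii)] If $S$ is densely defined, then $\tA$ is an operator.
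\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A'$ be the closed span and fix $\lambda\in\Omega\cap\CC$. Since $\Delta(\lambda)$ is surjective and $A'\supseteq\nul\Delta(\lambda)$, the space $\Delta(\lambda)A'$ is closed. It is dense because $\Delta(\lambda)e(z)=(z-\lambda)\gamma(z)$ for finite $z$. Hence $\Delta(\lambda)A'=\hH$, and so $A'=\tA$.

(ii) Necessity follows from the definition of $e(z)$. Sufficiency follows from (i), \eqref{eq:e} and continuity at $\infty$.

(iii) If $\{0,\widetilde g\}\in\tA$, then $\widetilde g$ is orthogonal to $\dom\tA$. Orthogonality to $\dom S$ gives $\widetilde g\in\hH$. By \eqref{eq:e}, $\widetilde g$ is then orthogonal to $\ran\gamma(z)$ for all finite $z\in\Omega$. So $\widetilde g=0$.
\end{proof}

\section{Linearization}\label{s:lin}

\begin{definition}
Let $T\in\mathbb T_S(\Omega)$. A self-adjoint extension $\tA$ of $S$ is a \emph{linearization} of $\BEP(T)$, or of $T$, if \eqref{eq:lin} holds.
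\end{definition}

The main part of the next theorem is the construction in Steps 1--4 of its proof.

\begin{theorem}\label{t:lin}
Let $S$ be a closed symmetric relation in a Krein space and let $\Omega=\Omega^*\subseteq\Cb$ be open and nonempty. The mapping
\[
\Xi_\Omega:\ \mathbb A_S^{\min}(\Omega)/\mathord\sim\ \longrightarrow\ \mathbb T_S(\Omega),\qquad [\tA]\longmapsto T_{\tA}|_\Omega,
\]
has the following properties.
\begin{enumerate}
\item[(I)] $\Xi_\Omega$ is surjective.
\item[(II)] If $\Xi_\Omega[\tA]=T$, then $\ind_\pm\hH=\kappa_\pm(T)$. The exit space of every linearization of $T$, transversal or not, has at least these indices. If $\kappa_+(T)$ or $\kappa_-(T)$ is finite, then $T$ has exactly one preimage under $\Xi_\Omega$.
\item[(III)] Every member of $\mathbb A_S(\Cb)$ is minimal, and $\Xi_{\Cb}$ is a bijection. If $\dim S^*/S<\infty$, then every member of $\mathbb A_S(\Cb)$ has a finite-dimensional exit space.
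\item[(IV)] If $\Omega\neq\Cb$ and $S$ has equal nonzero defect numbers, then $\Xi_\Omega$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
The mapping is well defined by Proposition~\ref{p:direct}. Part (IV) is proved in Appendix~\ref{a:non}. Fix $T\in\mathbb T_S(\Omega)$.

\smallskip
\noindent\emph{Step~1. A Hilbert space.}
Choose compact sets $C_1\subseteq C_2\subseteq\dots\subseteq\Omega$ whose interiors cover $\Omega$. For $z\in\Omega$ put $m(z)=1+\sup_{C_n\times C_n}\|K\|$, where $n$ is the least index with $z\in C_n$. By Lemma~\ref{l:K}, $m\geq1$ is a locally bounded Borel function, and
\begin{equation}\label{eq:m}
\|K(z,w)\|\leq\max\{m(z),m(w)\}\leq m(z)m(w),\qquad z,w\in\Omega.
\end{equation}

A \emph{field} is a family $\varphi=(\varphi_z)_{z\in\Omega}$ of bounded linear functionals $\varphi_z$ on $T(z)$ such that $\varphi_z\cF(z)$ is holomorphic for every frame $\cF$, and such that $\varphi_\infty=0$ if $\infty\in\Omega$. The operator $\cF(z)|\cF(z)|^{-1}$ is an isometry onto $T(z)$ and is continuous in $z$. Hence $\|\varphi_z\|$ is continuous in $z$. It is locally comparable to $\|\varphi_z\cF(z)\|$, with constants independent of $\varphi$.

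Let $\mu$ be the spherical area measure with $\mu(\Cb)=1$. Let $\fX$ be the inner product space of all fields with
\[
\|\varphi\|^2=\int_\Omega\|\varphi_z\|^2\,m(z)^{-2}\,d\mu(z)<\infty .
\]
The mean value property of $\varphi_z\cF(z)$ in a local coordinate gives $\sup_{z\in C}\|\varphi_z\|\leq c_C\|\varphi\|$ for each compact $C\subseteq\Omega$. So a Cauchy sequence in $\fX$ converges locally uniformly to a field, and by Fatou's lemma it converges in $\fX$. Thus $\fX$ is a Hilbert space.

Let $\fE$ be the Hilbert space of bounded linear functionals on $\fX$. Define bounded operators
\[
\varepsilon(z):T(z)\to\fE,\qquad(\varepsilon(z)u)(\varphi)=\varphi_z(u).
\]
For every frame, $\varepsilon(z)\cF(z)$ is weakly holomorphic and hence holomorphic. If $\infty\in\Omega$, then $\varepsilon(\infty)=0$. A field which vanishes outside a finite set is zero. Since $\fX$ is reflexive, the spaces $\ran\varepsilon(z)$ therefore span a dense subspace of $\fE$, even if finitely many $z$ are omitted.

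\smallskip
\noindent\emph{Step~2. The exit space and the relation $\tA$.}
For $v\in T(w)$ let $k_{w,v}$ be the field $z\mapsto K(z,w)(\,\cdot\,,v)$. By \eqref{eq:m}, $k_{w,v}\in\fX$ and $\|k_{w,v}\|\leq m(w)\|v\|$. For a finite sum $y=\sum_j\varepsilon(w_j)v_j$ put $k_y=\sum_jk_{w_j,v_j}$. The symmetry of $K$ gives
\[
(k_y)_z(u)=\bigl(y(k_{z,u})\bigr)^*,\qquad u\in T(z).
\]
So $k_y$ depends only on $y$, and $\|(k_y)_z\|\leq m(z)\|y\|$. Hence $\|k_y\|\leq\|y\|$. Therefore $(x,y)\mapsto x(k_y)$ is a bounded Hermitian form on a dense subspace of $\fE$. It is represented by a bounded operator $G=G^\times$ on $\fE$, and
\[
(G\varepsilon(z)u,\varepsilon(w)v)=K(z,w)(u,v).
\]

Let $\hH$ be the closure of $\ran G$ in $\fE$, with the norm of $\fE$ and with $[x,y]=((\sgn G)x,y)$. This is a Krein space. The operator $\Theta=|G|^{1/2}:\fE\to\hH$ has dense range, and $[\Theta x,\Theta y]=(Gx,y)$. Put
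\[
\tH=\fH\oplus\hH,\qquad\fY=\fH^2\oplus\fE^2,\qquad\widetilde\Theta\bigl(u\oplus\{x,y\}\bigr)=u\oplus\{\Theta x,\Theta y\}.
\]
Then $\widetilde\Theta:\fY\to\tH^2$ has dense range. Let $J$ be the fundamental symmetry of $\fH$, and define $W$ on $\fY$ by
\[
W\bigl(\{f,g\}\oplus\{x,y\}\bigr)=\{Jg,-Jf\}\oplus\{Gy,-Gx\}.
\]
Since $|W|=I\oplus|G|\oplus|G|$, we have
\begin{equation}\label{eq:W}
\langle\widetilde\Theta a,\widetilde\Theta b\rangle=(Wa,b),\qquad\|\widetilde\Theta a\|^2=(|W|a,a),\qquad a,b\in\fY.
\end{equation}

For finite $z\in\Omega$ define $e_0(z):T(z)\to\fY$ by
\[
e_0(z)u=u\oplus\{\varepsilon(z)u,z\varepsilon(z)u\}.
\]
If $\infty\in\Omega$ and $\cF$ is a frame near $\infty$, then $e_0(z)\cF(z)$ has a removable singularity at $\infty$, because $\varepsilon(\infty)=0$. This defines $e_0(\infty)$, independently of $\cF$. For every $z\in\Omega$ the element $e_0(z)u$ has $\fH^2$-component $u$. Its $\fE^2$-component lies in the null space $L_z^0$ of $D_z$ in $\fE^2$.

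Let $\fN$ be the closed span of the spaces $\ran e_0(z)$, $z\in\Omega$, and set
\begin{equation}\label{eq:A}
\tA=\text{the closure of }\widetilde\Theta\fN\text{ in }\tH^2 .
\end{equation}
For finite $z,w$ we have
\[
\langle\widetilde\Theta e_0(z)u,\widetilde\Theta e_0(w)v\rangle=\langle u,v\rangle+(z-w^*)K(z,w)(u,v)=0 .
\]
By continuity $\tA\subseteq\tA^*$.

\smallskip
\noindent\emph{Step~3. A decomposition of $\fY$.}
Let $\lambda\in\Omega$ and let $N$ be a closed complement of $T(\lambda)$ in $\fH^2$. We construct a bounded operator $\Pi$ on $\fY$ with
\begin{equation}\label{eq:Pi}
\ran\Pi\subseteq\fN,\qquad\ran(I-\Pi)\subseteq N\oplus L_\lambda^0 .
\end{equation}

Let $P$ be the projection onto $T(\lambda)$ along $N$. Put $q(z)=1/(z-\lambda)$ if $\lambda\in\CC$, and $q(z)=1$ if $\lambda=\infty$. For $z\in\Omega\setminus\{\lambda,\infty\}$ and $u\in T(z)$ set
\[
r(z)u=q(z)\bigl(e_0(z)u-e_0(\lambda)Pu\bigr)\in\fN .
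\]
Define $\Delta_0:\fY\to\fE$ by $\Delta_0(u\oplus\widehat u)=D_\lambda\widehat u$. In both cases
\begin{equation}\label{eq:r}
\Delta_0r(z)u=\varepsilon(z)u .
\end{equation}

Let $\psi$ be a bounded linear functional on $\fY$. For every frame $\cF$ the function $e_0(z)\cF(z)-e_0(\lambda)P\cF(z)$ is holomorphic, and it vanishes at $z=\lambda$ if $\cF$ is defined there. Moreover, $q(\infty)=0$ if $\lambda\neq\infty$. Hence $z\mapsto\psi r(z)$ extends to a field on $\Omega$, which we denote by $\Lambda\psi$.

We claim that $\Lambda\psi\in\fX$. By reflexivity, $\psi(u\oplus\{x,y\})=\psi_0(u)+x(\alpha)+y(\beta)$ with a bounded functional $\psi_0$ on $\fH^2$ and $\alpha,\beta\in\fX$. Thus
\[
(\Lambda\psi)_z(u)=q(z)\bigl(\psi_0(u)-\psi(e_0(\lambda)Pu)+\alpha_z(u)+z\beta_z(u)\bigr).
\]
Let $C\subseteq\Omega$ be a compact neighborhood of $\lambda$. On $C$ the continuous function $\|(\Lambda\psi)_z\|$ is bounded. Outside $C$ both $q(z)$ and $zq(z)$ are bounded, so there
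\[
\|(\Lambda\psi)_z\|\leq c\,\bigl(1+\|\alpha_z\|+\|\beta_z\|\bigr).
\]
Since the measure $m^{-2}d\mu$ is finite, the claim follows.

For fixed $z\notin\{\lambda,\infty\}$ and $u$, the number $(\Lambda\psi)_z(u)$ is continuous in $\psi$. So the linear map $\Lambda$ has a closed graph and is bounded. Its transpose is a bounded operator $\Lambda':\fE\to\fY$ with $\Lambda'\varepsilon(z)u=r(z)u$ for $z\notin\{\lambda,\infty\}$. By \eqref{eq:r} and the density established in Step~1,
\[
\ran\Lambda'\subseteq\fN,\qquad\Delta_0\Lambda'=I .
\]
For $a\in\fY$ we therefore have $a-\Lambda'\Delta_0a=u'\oplus\widehat u'$ with $\widehat u'\in L_\lambda^0$. The operator
\[
\Pi a=\Lambda'\Delta_0a+e_0(\lambda)Pu'
\]
is bounded and satisfies \eqref{eq:Pi}.

\smallskip
\noindent\emph{Step~4. Proof of \textup{(I)}.}
Keep $\lambda$ and $N$ as in Step~3. By \eqref{eq:kato}, $N^*$ is a closed complement of $T(\lambda)^*=T(\lambda^*)$. Let $\Pi_*$ be the operator which Step~3 provides for $\lambda^*$ and $N^*$. We know that $\tA$ is symmetric and that $(N\oplus L_\lambda)^*=N^*\oplus L_{\lambda^*}$. So \eqref{eq:W} and \eqref{eq:Pi} yield
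\[
(W\Pi a,b)=\bigl(W\Pi a,(I-\Pi_*)b\bigr)=\bigl(Wa,(I-\Pi_*)b\bigr),\qquad a,b\in\fY .
\]
That is, $W\Pi=(I-\Pi_*)^\times W$. Lemma~\ref{l:lift} and \eqref{eq:W} now give $\|\widetilde\Theta\Pi a\|\leq c\|\widetilde\Theta a\|$. Hence there is a bounded operator $\widetilde\Pi$ on $\tH^2$ with $\widetilde\Pi\widetilde\Theta=\widetilde\Theta\Pi$. By continuity, $\ran\widetilde\Pi\subseteq\tA$ and $\ran(I-\widetilde\Pi)\subseteq N\oplus L_\lambda$. Therefore
\begin{equation}\label{eq:sum}
\tA+(N\oplus L_\lambda)=\tH^2 .
\end{equation}
The same holds for $\lambda^*$ and $N^*$. Taking adjoints in that equality we obtain
\begin{equation}\label{eq:cap}
\tA^*\cap(N\oplus L_\lambda)=\{0\}.
\end{equation}

Since $\tA\subseteq\tA^*$, the equalities \eqref{eq:sum} and \eqref{eq:cap} imply $\tA=\tA^*$. For $u\in S$ the element $u\oplus0$ is orthogonal to every $\widetilde\Theta e_0(w)v$, because $T(w)\subseteq S^*$. Hence $S\subseteq\tA^*=\tA$. By \eqref{eq:sum}, $\tA$ is transversal at $\lambda$.

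The elements $\widetilde\Theta e_0(\lambda)u\in\tA$ show that $T(\lambda)\subseteq T_{\tA}(\lambda)$. By \eqref{eq:cap}, $T_{\tA}(\lambda)\cap N=\{0\}$. Hence $T_{\tA}(\lambda)=T(\lambda)$. As $\lambda\in\Omega$ was arbitrary, $\tA\in\mathbb A_S(\Omega)$ is a linearization of $T$. Finally $\gamma(z)=\Theta\varepsilon(z)$, so $\tA$ is minimal.

\smallskip
\noindent\emph{Step~5. Proof of \textup{(II)}.}
Let $\Xi_\Omega[\tA]=T$. By \eqref{eq:gK}, the matrices \eqref{eq:gram} are the Gram matrices of a total subset of $\hH$. A dense subspace of $\hH$ contains positive definite and negative definite subspaces of the same finite dimensions as $\hH$ does. Hence $\ind_\pm\hH=\kappa_\pm(T)$.

Now take any linearization $\tA$ of $T$ and a matrix \eqref{eq:gram}. Move the points $z_i$ slightly, and the vectors $u_i$ along sections, so that all $z_i$ are finite and $z_i\neq z_j^*$ for all $i,j$. This does not decrease the numbers of positive and negative eigenvalues. Choose $x_i\in\hH$ with $u_i\oplus\{x_i,z_ix_i\}\in\tA$. The computation \eqref{eq:neutral} shows that the new matrix is the Gram matrix of the $x_i$. So $\ind_\pm\hH\geq\kappa_\pm(T)$.

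Let $\tA_1,\tA_2\in\mathbb A_S^{\min}(\Omega)$ be linearizations of $T$. By \eqref{eq:gK} the pairs $\{\gamma_1(z)u,\gamma_2(z)u\}$ span an isometric relation from $\hH_1$ to $\hH_2$ with dense domain and dense range. If one of $\kappa_\pm(T)$ is finite, then both spaces are, up to a common change of sign, Pontryagin spaces with the same negative index. The closure of such a relation is an isomorphism; see \cite[Section~1.4]{ADRS}. Lemma~\ref{l:min}(ii) gives $\tA_1\sim\tA_2$.

\smallskip
\noindent\emph{Step~6. Proof of \textup{(III)}.}
Let $\tA\in\mathbb A_S(\Cb)$. By Theorem~\ref{t:allan}, $\Delta(z)$ has an entire right inverse $\cR(z)$. Let $R_\infty$ be a right inverse of $\Delta(\infty)$ and put $B=\Delta(0)R_\infty$, so that $\Delta(z)R_\infty=B-z$. For $|z|>\|B\|$ the operator $\cR(z)+R_\infty(z-B)^{-1}$ maps $\hH$ into $\nul\Delta(z)$. It therefore equals $e(z)\mathcal C(z)$, where $\mathcal C(z)$ is its $\fH^2$-component. Applying $\Delta(\infty)$ we get
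\[
\gamma(z)\mathcal C(z)=\Delta(\infty)\cR(z)+(z-B)^{-1}.
\]
Integration over a large circle yields
\begin{equation}\label{eq:id}
I_{\hH}=\frac1{2\pi\iu}\oint\gamma(z)\mathcal C(z)\,dz .
\end{equation}
Hence $\tA$ is minimal. If $\dim S^*/S<\infty$, then every $\gamma(z)$ has finite rank. In that case $I_{\hH}$ is compact by \eqref{eq:id}, so $\dim\hH<\infty$.

Let $\tA_1,\tA_2\in\mathbb A_S(\Cb)$ have the same Shtraus family. The function $\gamma_2(z)\mathcal C_1(z)$ is holomorphic for large finite $z$, by Lemma~\ref{l:frame}(i) and Proposition~\ref{p:direct}(ii). So
\[
\Psi=\frac1{2\pi\iu}\oint\gamma_2(z)\mathcal C_1(z)\,dz
\]
is a bounded operator from $\hH_1$ to $\hH_2$. By \eqref{eq:gK} and \eqref{eq:id},
\[
[\Psi h,\gamma_2(w)v]=\frac1{2\pi\iu}\oint K(z,w)(\mathcal C_1(z)h,v)\,dz=[h,\gamma_1(w)v].
\]
Take $h=\gamma_1(z)u$. Then \eqref{eq:gK} and the minimality of $\tA_2$ give $\Psi\gamma_1(z)=\gamma_2(z)$. Thus $\Psi$ preserves the inner product on a dense subspace, and hence everywhere. Interchanging the indices gives a bounded inverse of $\Psi$. By Lemma~\ref{l:min}(ii), $\tA_1\sim\tA_2$. Together with (I) this proves (III).
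\end{proof}

\begin{remark}\label{r:CD}
Let $S$ have finite equal defect numbers $d\geq1$. By Theorem~\ref{t:lin}(III) and Remark~\ref{r:fin}, $\mathbb A_S(\Cb)=\mathbb A_{S,\mathsf b}$. By \cite[Theorem~5.2]{CD} it follows that $\mathbb T_S(\Cb)$ consists of the families $T_{\cP}$ in Remark~\ref{r:ex}(a). So in this case $\Xi_{\Cb}$ is the bijection of that theorem.
\end{remark}

For infinite defect numbers, too, the boundary conditions in $\mathbb T_S(\Cb)$ are polynomial.

\begin{proposition}\label{p:poly}
Let $T\in\mathbb T_S(\Cb)$ and let $\tA\in\mathbb A_S(\Cb)$ be its linearization. Then $\Delta(z)$ has a polynomial right inverse on $\CC$. Moreover, there are a Hilbert space $\fG$ and an operator polynomial $\cP(z):S^*\to\fG$ such that $\ran\cP(z)=\fG$ and $\nul\cP(z)=T(z)$ for all $z\in\CC$.
\end{proposition}

\begin{proof}
Every $\Delta(z)$ vanishes on $S$. So it remains surjective when restricted to a closed complement $\mathfrak A$ of $S$ in $\tA$. Let $R_0:\hH\to\mathfrak A$ be a right inverse of $\Delta(0)$, and put
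\[
\fG=\mathfrak A\cap\nul\Delta(0),\qquad A=\Delta(\infty)R_0,\qquad B=\Delta(\infty)|_{\fG}.
\]
Then $(\Delta(\infty)-\zeta\Delta(0))(R_0x+c)=(A-\zeta)x+Bc$ for $x\in\hH$ and $c\in\fG$. So Lemma~\ref{l:nil} applies and gives $F:\hH\to\fG$ with $Z=A+BF$ nilpotent. For $R=R_0+F$ we have $\Delta(z)R=I-zZ$. Hence $R(I-zZ)^{-1}$ is a polynomial right inverse of $\Delta(z)$.

By Lemma~\ref{l:frame}(ii), the family $\mathfrak A\cap\nul\Delta(z)$, $z\in\CC$, has a polynomial frame defined on $\fG$. By Proposition~\ref{p:direct}(i), its $\fH^2$-component $\cF(z)$ is injective, and $T(z)$ is the direct sum of $S$ and $\ran\cF(z)$. Define the polynomial $\cP(z)$ by
\[
(\cP(z)u,c)=\langle u,\cF(z^*)c\rangle,\qquad u\in S^*,\quad c\in\fG .
\]
Then $\nul\cP(z)=T(z^*)^*=T(z)$. Given $c_0\in\fG$, the conjugate linear functional $s+\cF(z^*)c\mapsto(c_0,c)$, where $s\in S$, is bounded on $T(z^*)$. So it equals $\langle u,\cdot\,\rangle$ for some $u\in\fH^2$. Then $u\in S^*$ and $\cP(z)u=c_0$.
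\end{proof}

\section{Spectral equivalence}\label{s:spec}

The next theorem holds for all members of $\mathbb A_S(\Omega)$, minimal or not. By Theorem~\ref{t:lin}(I) it applies to every $T\in\mathbb T_S(\Omega)$. Statements (II) and (III) together say that $\tA$ and $\BEP(T)$ are \emph{spectrally equivalent} on $\Omega$ in the sense of \cite[Definition~6.1]{CD}.

\begin{theorem}\label{t:spec}
Let $\tA\in\mathbb A_S(\Omega)$ be a linearization of $T\in\mathbb T_S(\Omega)$, and let $\lambda\in\Omega$.
\begin{enumerate}
\item[(I)] The operator $e(\lambda)$ maps the null space of $D_\lambda|_{T(\lambda)}$ bijectively onto that of $D_\lambda|_{\tA}$. There is a bounded invertible operator $E$ on $\tH$, equal to the identity on $\fH$, such that
\begin{equation}\label{eq:ran}
D_\lambda\tA=E\bigl(D_\lambda T(\lambda)\oplus\hH\bigr).
\end{equation}
In particular, the ranges $D_\lambda\tA$ and $D_\lambda T(\lambda)$ have the same codimension, and one is closed, or dense, if and only if the other is.
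\item[(II)] $\rho(\BEP)=\rho(\tA)\cap\Omega$, and $\sigma_j(\BEP)=\sigma_j(\tA)\cap\Omega$ for $j\in\{\mathrm p,\mathrm c,\mathrm r\}$. For $\lambda\in\rho(\BEP)$ and $h\in\fH$, the solution of $\BEP(T)$ is the $\fH^2$-component of the unique $a\in\tA$ with $D_\lambda a=h$.
\item[(III)] For every $n\geq0$, the projection $\widetilde P_{\fH}$ maps the Jordan chains of length $n+1$ of $\tA$ at $\lambda$ bijectively onto those of $\BEP(T)$. Maximal chains correspond to maximal chains.
\item[(IV)] Assume that $T(z)=\nul\cP(z)$ on $\Omega\cap\CC$, where $\fG$ is a Hilbert space and $\cP(z):S^*\to\fG$ is holomorphic and surjective. Then there are holomorphic functions $\mathcal M(z)$ and $\mathcal E(z)$ on $\Omega\cap\CC$, with invertible values, such that
\begin{equation}\label{eq:GKL}
\begin{bmatrix}D_z|_{\tA}&0\\0&I_{\fG}\end{bmatrix}\mathcal M(z)
=\mathcal E(z)\begin{bmatrix}D_z|_{S^*}&0\\ \cP(z)&0\\0&I_{\hH}\end{bmatrix}.
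\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(I) Let $R$ be a right inverse of $\Delta(\lambda)$ and put $X=\widetilde P_{\fH}D_\lambda R$. By Proposition~\ref{p:direct}(i), the map $(u,x)\mapsto e(\lambda)u+Rx$ is a bounded bijection from $T(\lambda)\oplus\hH$ onto $\tA$. For $a\in\tA$ the $\hH$-component of $D_\lambda a$ is $\Delta(\lambda)a$. Hence
\begin{equation}\label{eq:tri}
D_\lambda\bigl(e(\lambda)u+Rx\bigr)=\begin{bmatrix}I&X\\0&I\end{bmatrix}\begin{bmatrix}D_\lambda u\\x\end{bmatrix}.
\end{equation}
This proves (I), with $E$ the triangular matrix in \eqref{eq:tri}. The argument includes $\lambda=\infty$.

(II) The four equalities follow from (I) and the description of the spectral sets in Section~\ref{s:BEP}. If $a\in\tA$ and $D_\lambda a=h\in\fH$, then $\Delta(\lambda)a=0$. So $a=e(\lambda)u$ with $u\in T(\lambda)$ and $D_\lambda u=h$.

(III) By \eqref{eq:inv} we may assume $\lambda\in\CC$. Write $\equiv$ for equality up to $O((z-\lambda)^{n+1})$. By \eqref{eq:root}, the chains of $\BEP(T)$ are the $\equiv$-classes of sections $u(z)$ of $T$ with $u(\lambda)\neq0$ and $D_zu(z)\equiv0$. The chains of $\tA$ are the $\equiv$-classes of holomorphic $\tA$-valued functions $a(z)$ with $a(\lambda)\neq0$ and $D_za(z)\equiv0$.

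If $u(z)$ is a section, then $a(z)=e(z)u(z)$ is holomorphic and has $\fH^2$-component $u(z)$, and $D_za(z)=D_zu(z)$. Also $a(\lambda)=0$ if and only if $u(\lambda)=0$. Since $\|e(z)\|$ is locally bounded, $a\equiv0$ if and only if $u\equiv0$. So $u\mapsto a$ induces an injection from the chains of $\BEP(T)$ to those of $\tA$, and $\widetilde P_{\fH}$ induces a left inverse of it.

For surjectivity, let $a(z)$ represent a chain of $\tA$, and let $\cR(z)$ be a holomorphic right inverse of $\Delta(z)$ near $\lambda$. Then $\Delta(z)a(z)\equiv0$, so
\[
a(z)\equiv a(z)-\cR(z)\Delta(z)a(z).
\]
The right-hand side lies in $\nul\Delta(z)$. It therefore equals $e(z)u(z)$, where its $\fH^2$-component $u(z)$ is a section of $T$. The bijections commute with truncation of chains, so they preserve maximality.

(IV) By Theorem~\ref{t:allan}, $\Delta(z)$ and $\cP(z)$ have holomorphic right inverses $\cR(z)$ and $\cQ(z)$ on $\Omega\cap\CC$. For $u\in S^*$, $x\in\hH$, $h\in\fH$ and $c\in\fG$ set
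\begin{align*}
\mathcal M(z)(u,x)&=\bigl(e(z)(I-\cQ(z)\cP(z))u+\cR(z)x,\ \cP(z)u\bigr),\\
\mathcal E(z)(h,c,x)&=\bigl((h-D_z\cQ(z)c+\widetilde P_{\fH}D_z\cR(z)x)\oplus x,\ c\bigr).
\end{align*}
Both functions are holomorphic, and \eqref{eq:GKL} follows from \eqref{eq:tri}. Up to the order of the summands, $\mathcal E(z)$ is triangular with identity diagonal. The inverse of $\mathcal M(z)$ sends $(a,c)$ to $(u'+\cQ(z)c,\Delta(z)a)$, where $u'$ is the $\fH^2$-component of $a-\cR(z)\Delta(z)a$.
\end{proof}

Transversality is also necessary for (I). Indeed, if \eqref{eq:ran} holds for a self-adjoint extension $\tA$, then $D_\lambda\tA+\fH=E\tH=\tH$, so $\Delta(\lambda)$ is surjective.

\begin{corollary}\label{c:CD}
Let $\cP(z)\in\mathbb P_{\mathsf Q}$, and let $\tA\in\mathbb A_{S,\mathsf b}$ be a linearization of the problem $\BEP(S,\mathsf b,\cP(z))$ of \cite{CD}. Then the two are spectrally equivalent, whether or not $\sigma_{\rm p}(\tA)=\sigma_{\rm p}(\tA)^*$. Moreover, \eqref{eq:GKL} holds for $\cP(z)\mathsf b$ with operator polynomials $\mathcal M(z)$ and $\mathcal E(z)$ whose inverses are polynomials.
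\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{t:spec} with $\Omega=\Cb$, Remarks~\ref{r:ex}(a) and~\ref{r:fin}, and Lemma~\ref{l:J}. In the proof of (IV) we can take $\cR(z)$ polynomial by Proposition~\ref{p:poly}. We can take $\cQ(z)$ polynomial by the Smith normal form of $\cP(z)$. Since $\Cb$ is compact, $\|e(z)\|$ is bounded. So $\mathcal M(z)^{\pm1}$ and $\mathcal E(z)^{\pm1}$ are entire functions of polynomial growth, hence polynomials.
\end{proof}

\begin{remark}\label{r:res}
The hypothesis $\sigma_{\rm p}(\tA)=\sigma_{\rm p}(\tA)^*$ can fail on all of $\mathbb A_{S,\mathsf b}$. Let $U$ be the unilateral shift on $\ell^2$. Give $\ell^2\times\ell^2$ the inner product $[(x,y),(x',y')]=(x,y')+(y,x')$. The operator $A_0=\diag(2\iu+U,-2\iu+U^\times)$ is self-adjoint in this Krein space. The disc $|z+2\iu|<1$ lies in $\sigma_{\rm p}(A_0)$, and the disc $|z-2\iu|<1$ lies in $\sigma_{\rm r}(A_0)$.

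Let $S=S_1\oplus A_0$, where $S_1$ is a densely defined closed symmetric operator in a Hilbert space with finite equal defect numbers $d\geq1$. Each $\tA\in\mathbb A_{S,\mathsf b}$ has the form $\tA_1\oplus A_0$, where $\tA_1$ is a self-adjoint operator in a Pontryagin space. Such an operator has only finitely many nonreal eigenvalues. So the first disc lies in $\sigma_{\rm p}(\tA)$, while all but finitely many points of the second lie in $\sigma_{\rm r}(\tA)=\sigma_{\rm r}(\BEP)$.
\end{remark}

We end with a description of compressed resolvents in which the domain is not shrunk.

\begin{corollary}
Let $\Omega\subseteq\CC$, and let $R(z)$, $z\in\Omega$, be bounded operators on $\fH$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $R(z)$ is holomorphic, $R(z)^*=R(z^*)$, and $R(z)(g-zf)=f$ for all $\{f,g\}\in S$ and $z\in\Omega$.
\item[(b)] $S$ has a self-adjoint extension $\tA$ in a Krein space with $\Omega\subseteq\rho(\tA)$ and $R(z)=\widetilde P_{\fH}(\tA-z)^{-1}|_{\fH}$ for all $z\in\Omega$.
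\end{enumerate}
\end{corollary}

\begin{proof}
That (b) implies (a) is clear. Assume (a). The closed relations $T(z)=R(z)^{-1}+z$ have the frame $h\mapsto\{R(z)h,h+zR(z)h\}$. They contain $S$ and satisfy $T(z)^*=T(z^*)$. So $T\in\mathbb T_S(\Omega)$, and $\rho(\BEP)=\Omega$. Now apply Theorems~\ref{t:lin}(I) and~\ref{t:spec}(II).
\end{proof}

\appendix

\section{Known results}\label{a:known}

The first result is due to Allan \cite{All} and Shubin \cite{Sh}.

\begin{theorem}\label{t:allan}
Let $\cP(z)$ be a holomorphic function on an open subset of $\CC$ whose values are bounded surjective operators between two Hilbert spaces. Then $\cP(z)$ has a holomorphic right inverse on the same set.
\end{theorem}

The second is a form of the lemma of Krein, Reid, Lax and Dieudonn\'e; see \cite{DLS87a} and \cite{CG}. We include the short proof.

\begin{lemma}\label{l:lift}
If $W,X,Y$ are bounded operators on a Hilbert space and $WX=YW$, then $X^\times|W|X\leq\|X\|\,\|Y\|\,|W|$.
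\end{lemma}

\begin{proof}
We have
\[
(X^\times|W|X)^2\leq\|X\|^2X^\times W^\times WX=\|X\|^2W^\times Y^\times YW\leq\|X\|^2\|Y\|^2|W|^2,
\]
and the square root is operator monotone.
\end{proof}

The third belongs to the theory of spectrum assignment; see \cite{Ta} and \cite{GRS}. We prove the version needed for Proposition~\ref{p:poly}.

\begin{lemma}\label{l:nil}
Let $A:\mathfrak K\to\mathfrak K$ and $B:\fG\to\mathfrak K$ be bounded operators between Hilbert spaces. If the row operator $[\,A-z\ \ B\,]$ is surjective for all $z\in\CC$, then $A+BF$ is nilpotent for some bounded $F$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:allan} there are entire functions $X(z)$ and $Y(z)=\sum_jY_jz^j$ with $(A-z)X(z)+BY(z)=I$. Multiply on the left by $(z-A)^{-1}$ and integrate over a large circle. This gives the norm convergent expansion $I=\sum_jA^jBY_j$. So $[\,B\ \ AB\ \cdots\ A^{n-1}B\,]$ is surjective for some $n$. We show by induction on $n$ that this property suffices.

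If $n=1$, then $B$ is right invertible and we can achieve $A+BF=0$. Let $n>1$. Surjectivity is stable under small perturbations. So we may replace $B$ by $BE$, where $E$ is the spectral projection of $|B|$ for $[\delta,\infty)$ and $\delta>0$ is small. Then $\mathfrak K_1=\ran B$ is closed. Write $A=[A_{ij}]$ with respect to $\mathfrak K=\mathfrak K_1\oplus\mathfrak K_2$. The $\mathfrak K_2$-component of $A^j\mathfrak K_1$ lies in $\sum_{i<j}A_{22}^i\ran A_{21}$. Hence the pair $A_{22},A_{21}$ has the property with $n-1$ in place of $n$. Choose $F_1$ with $A_{22}+A_{21}F_1$ nilpotent. Then
\[
Z=\begin{bmatrix}F_1\\I\end{bmatrix}\begin{bmatrix}A_{21}&A_{22}\end{bmatrix}
\]
is nilpotent, because the product in the opposite order is. Since $\ran(Z-A)\subseteq\mathfrak K_1$, we have $Z=A+BF$ with a bounded $F$.
\end{proof}

\section{Proof of Theorem~\ref{t:lin}(IV)}\label{a:non}

It is well known that Krein space completions need not be unique; see \cite{CL}. We need an instance with a scalar function whose only singularities are $a$ and $a^*$, for a prescribed point $a\notin\Omega$. By \eqref{eq:inv} we may assume that $a\in\CC$.

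\smallskip
\noindent\emph{Step~1. Reduction to a scalar function.}
By assumption $S$ has a self-adjoint extension $A_0\neq S$ in $\fH$. Choose a closed relation $S_0$ of codimension one in $A_0$ with $S\subseteq S_0$. The form $\langle\,\cdot\,,\cdot\,\rangle$ is nondegenerate on the two-dimensional space $S_0^*/S_0$ and vanishes on the line $A_0/S_0$. So there is a surjection $\{\mathsf b_0,\mathsf b_1\}:S_0^*\to\CC^2$ with null space $S_0$ such that
\[
\langle u,v\rangle=\mathsf b_1(u)\mathsf b_0(v)^*-\mathsf b_0(u)\mathsf b_1(v)^* .
\]

For a bounded self-adjoint operator $B$ on a Krein space $\hH$ and $y\in\hH$ put
\[
\tA_{B,y}=\bigl\{u\oplus\{x,Bx+\mathsf b_0(u)y\}:\ u\in S_0^*,\ x\in\hH,\ \mathsf b_1(u)=[x,y]\bigr\}.
\]
This relation contains $S_0$. Modulo $S_0$ it is the graph of the bounded self-adjoint operator $(c,x)\mapsto([x,y],cy+Bx)$ on $\CC\oplus\hH$. Hence it is a self-adjoint extension of $S$.

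Assume $\sigma(B)\subseteq\{a,a^*\}$. Taking $\mathsf b_0(u)=0$ we see that $\tA_{B,y}\in\mathbb A_S(\Omega)$. With $g(z)=(z-B)^{-1}y$ and $g(\infty)=0$ we have
\[
T_{\tA_{B,y}}(z)=\bigl\{u\in S_0^*:\mathsf b_1(u)=[g(z),y]\,\mathsf b_0(u)\bigr\},\qquad\gamma(z)u=\mathsf b_0(u)g(z).
\]
The set $\Cb\setminus\{a,a^*\}$ is connected. So $\tA_{B,y}$ is minimal if the Laurent coefficients of $g$ at $a$ and $a^*$ form a total subset of $\hH$.

It remains to find two such pairs $B_j,y_j$ with $[g_1(z),y_1]=[g_2(z),y_2]$ for which no bounded $\Psi$ satisfies $\Psi g_1=g_2$. The two extensions are then inequivalent by Lemma~\ref{l:min}(ii) and analytic continuation.

\smallskip
\noindent\emph{Step~2. The two pairs.}
On $L^2(0,1)$ consider the Hermitian form and the quasinilpotent operator
\[
\beta(x,x')=\int_0^1x(t)\,x'(1-t)^*\,dt,\qquad(Vx)(t)=\int_0^tx(s)\,ds .
\]
The operator $V$ is symmetric with respect to $\beta$. For $\alpha\geq1$ let $p_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$. Then
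\[
Vp_\alpha=p_{\alpha+1},\qquad\beta(p_\alpha,p_{\alpha'})=\frac1{\Gamma(\alpha+\alpha')},\qquad\|p_\alpha\|=\frac1{\Gamma(\alpha)\sqrt{2\alpha-1}} .
\]
For each $\alpha$ the functions $p_{\alpha+k}$, $k\geq0$, are total in $L^2(0,1)$. Let $\hH=L^2(0,1)\times L^2(0,1)$ with the Krein space inner product
\[
[(x_1,x_2),(x_1',x_2')]=\beta(x_1,x_2')+\beta(x_2,x_1').
\]

If $a$ is real, take the self-adjoint operators and the vectors
\[
B_1=\begin{bmatrix}a&V\\I&a\end{bmatrix},\quad y_1=(p_{3/2},0),\qquad
B_2=\begin{bmatrix}a&I\\V&a\end{bmatrix},\quad y_2=(p_1,0).
\]
Since $(B_j-a)^2=\diag(V,V)$, we have $\sigma(B_j)=\{a\}$ and
\begin{align*}
g_1(z)&=\sum_{k\geq0}\Bigl(\frac{p_{k+3/2}}{(z-a)^{2k+1}},\frac{p_{k+3/2}}{(z-a)^{2k+2}}\Bigr),\\
g_2(z)&=\sum_{k\geq0}\Bigl(\frac{p_{k+1}}{(z-a)^{2k+1}},\frac{p_{k+2}}{(z-a)^{2k+2}}\Bigr).
\end{align*}
For both $j$ we get $[g_j(z),y_j]=\sum_k(z-a)^{-2k-2}/\Gamma(k+3)$.

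If $a$ is not real, take the self-adjoint operator $B_1=B_2=\diag(a+V,a^*+V)$, and $y_1=(p_{3/2},p_1)$, $y_2=(p_1,p_{3/2})$. Then
\begin{align*}
g_1(z)&=\sum_{k\geq0}\Bigl(\frac{p_{k+3/2}}{(z-a)^{k+1}},\frac{p_{k+1}}{(z-a^*)^{k+1}}\Bigr),\\
g_2(z)&=\sum_{k\geq0}\Bigl(\frac{p_{k+1}}{(z-a)^{k+1}},\frac{p_{k+3/2}}{(z-a^*)^{k+1}}\Bigr).
\end{align*}
For both $j$ we get $[g_j(z),y_j]=\sum_k\bigl((z-a)^{-k-1}+(z-a^*)^{-k-1}\bigr)/\Gamma(k+5/2)$.

In both cases the Laurent coefficients of each $g_j$ are total in $\hH$. If a bounded operator $\Psi$ satisfied $\Psi g_1=g_2$, then comparison of the coefficients at $a$ would give $\Psi(p_{k+3/2},0)=(p_{k+1},0)$ for all $k\geq0$. This is impossible, because
\[
\frac{\|p_{k+1}\|}{\|p_{k+3/2}\|}\geq\frac{\Gamma(k+3/2)}{\Gamma(k+1)}\longrightarrow\infty\qquad\text{as }k\to\infty .
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{All} G.~R. Allan, Holomorphic vector-valued functions on a domain of holomorphy, \emph{J. London Math. Soc.} 42 (1967), 509--513.

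\bibitem{Al} D. Alpay, Some remarks on reproducing kernel Krein spaces, \emph{Rocky Mountain J. Math.} 21 (1991), 1189--1205.

\bibitem{ADRS} D. Alpay, A. Dijksma, J. Rovnyak, H.~S.~V. de Snoo, \emph{Schur Functions, Operator Colligations, and Reproducing Kernel Pontryagin Spaces}, Oper. Theory Adv. Appl. 96, Birkh\"auser, 1997.

\bibitem{Az} T.~Ya. Azizov, Extensions of $J$-isometric and $J$-symmetric operators, \emph{Funct. Anal. Appl.} 18 (1984), 46--48.

\bibitem{Be} J. Behrndt, A class of nonlinear elliptic boundary value problems, arXiv:0812.4117.

\bibitem{dB} B. den Boer, Linearization of operator functions on arbitrary open sets, \emph{Integral Equations Operator Theory} 1 (1978), 19--27.

\bibitem{CG} T. Constantinescu, A. Gheondea, Representations of Hermitian kernels by means of Krein spaces II. Invariant kernels, arXiv:math/0007183.

\bibitem{CD} B. \'Curgus, A. Dijksma, Operators without eigenvalues in finite-dimensional vector spaces: Linearization and spectral equivalence, arXiv:2607.20837.

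\bibitem{CDR} B. \'Curgus, A. Dijksma, T. Read, The linearization of boundary eigenvalue problems and reproducing kernel Hilbert spaces, \emph{Linear Algebra Appl.} 329 (2001), 97--136.

\bibitem{CL} B. \'Curgus, H. Langer, Continuous embeddings, completions and complementation in Krein spaces, \emph{Rad. Mat.} 12 (2003), 37--79.

\bibitem{DHMS} V. Derkach, S. Hassi, M. Malamud, H.~S.~V. de Snoo, Boundary relations and generalized resolvents of symmetric operators, arXiv:math/0610299.

\bibitem{DLS84} A. Dijksma, H. Langer, H.~S.~V. de Snoo, Selfadjoint $\Pi_\kappa$-extensions of symmetric subspaces: an abstract approach to boundary problems with spectral parameter in the boundary conditions, \emph{Integral Equations Operator Theory} 7 (1984), 459--515.

\bibitem{DLS87a} A. Dijksma, H. Langer, H.~S.~V. de Snoo, Unitary colligations in Krein spaces and their role in the extension theory of isometries and symmetric linear relations in Hilbert spaces, in: Lecture Notes in Math. 1242, Springer, 1987, 1--42.

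\bibitem{DLS87b} A. Dijksma, H. Langer, H.~S.~V. de Snoo, Representations of holomorphic operator functions by means of resolvents of unitary or selfadjoint operators in Krein spaces, in: Oper. Theory Adv. Appl. 24, Birkh\"auser, 1987, 123--143.

\bibitem{DLS93} A. Dijksma, H. Langer, H.~S.~V. de Snoo, Eigenvalues and pole functions of Hamiltonian systems with eigenvalue depending boundary conditions, \emph{Math. Nachr.} 161 (1993), 107--154.

\bibitem{Em} C. Emmel, Operator models for meromorphic functions of bounded type, arXiv:2401.05214.

\bibitem{Gh} A. Gheondea, A survey on reproducing kernel Krein spaces, arXiv:1309.2393.

\bibitem{GKL} I. Gohberg, M.~A. Kaashoek, D.~C. Lay, Equivalence, linearization, and decomposition of holomorphic operator functions, \emph{J. Funct. Anal.} 28 (1978), 102--144.

\bibitem{GRS} L. Gurvits, L. Rodman, I. Spitkovsky, Spectral assignment for Hilbert space operators, \emph{Houston J. Math.} 17 (1991), no.~4.

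\bibitem{Ha} M.~L.~J. Hautus, Controllability and observability conditions of linear autonomous systems, \emph{Indag. Math.} 31 (1969), 443--448.

\bibitem{Jo} P. Jonas, On operator representations of locally definitizable functions, Preprint 20-2005, Institut f\"ur Mathematik, Technische Universit\"at Berlin.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MH} C. Martin, R. Hermann, Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants, \emph{SIAM J. Control Optim.} 16 (1978), 743--755.

\bibitem{Mi} B. Mitiagin, Linearization of holomorphic operator functions I, II, \emph{Integral Equations Operator Theory} 1 (1978).

\bibitem{Sh} M.~A. Shubin, On holomorphic families of subspaces of a Banach space, \emph{Integral Equations Operator Theory} 2 (1979), 407--420.

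\bibitem{Ta} K. Takahashi, Exact controllability and spectrum assignment, \emph{J. Math. Anal. Appl.} 104 (1984), 537--545.

\end{thebibliography}

\end{document}
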